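\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathrm{C}}
\newcommand{\vC}{\vec{\mathrm{C}}}
\newcommand{\sC}{\mathrm{sC}}
\newcommand{\vGa}{\vec{\Gamma}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Zen}{\mathbf{Z}}

\begin{document}

\title[Bases of cubic graphs]{An elementary proof of the base size theorem for vertex-transitive cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Barbieri, Sabatini and Spiga:
apart from nine graphs on at most $90$ vertices and the split Praeger--Xu graphs,
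every finite connected vertex-transitive cubic graph has two vertices that no nontrivial automorphism fixes simultaneously.
The proof needs neither the Classification of the Finite Simple Groups nor a computer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

A set of points is a {\em base} for a permutation group if only the identity fixes each of them,
and the {\em base size} is the least size of such a set.
The base size of a graph is that of its automorphism group acting on the vertices.
Barbieri, Sabatini and Spiga \cite[Theorem~1.1]{BSS} recently determined the vertex-transitive cubic graphs for which two vertices do not suffice.

\begin{theorem}\label{thm:main}
If a finite connected vertex-transitive cubic graph $\Gamma$ has base size greater than $2$, then either
\begin{description}
\item[(i)] $\Gamma$ is one of the nine distance-transitive graphs in Table~\ref{tab:main}, so that $|V\Gamma|\le 90$; or
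\item[(ii)] $\Gamma$ is isomorphic to a split Praeger--Xu graph $\sC(r,s)$, where $r\ge 3$ and $1\le s<r/2$.
\end{description}
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c||l|c|c|c|l|c||}
\hline\hline
 & $\Gamma$ & $|V\Gamma|$ & $t$ & Girth & Sphere sizes & Base size\\
\hline\hline
1 & $\mathbf{K}_4$ & 4 & 2 & 3 & $1,3$ & 3\\
2 & $\mathbf{K}_{3,3}$ & 6 & 3 & 4 & $1,3,2$ & 4\\
3 & cube & 8 & 2 & 4 & $1,3,3,1$ & 3\\
4 & Petersen & 10 & 3 & 5 & $1,3,6$ & 3\\
5 & Heawood & 14 & 4 & 6 & $1,3,6,4$ & 3\\
6 & Pappus & 18 & 3 & 6 & $1,3,6,6,2$ & 3\\
7 & Desargues & 20 & 3 & 6 & $1,3,6,6,3,1$ & 3\\
8 & Tutte--Coxeter & 30 & 5 & 8 & $1,3,6,12,8$ & 3\\
9 & Foster & 90 & 5 & 10 & $1,3,6,12,24,24,12,6,2$ & 3\\
\hline\hline
\end{tabular}
\medskip
\caption{The nine exceptions. In each row $\Aut(\Gamma)$ is regular on $t$-arcs, so a vertex-stabiliser has order $3\cdot 2^{t-1}$.}
\label{tab:main}
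\end{center}
\end{table}

The graphs $\sC(r,s)$ and the related digraphs $\vC(r,s)$ are defined in Section~\ref{sec:PX}.

The proof in \cite{BSS} is an induction over normal quotients.
It draws on Djokovi\'c's description of the vertex-stabilisers \cite{Djo80},
on results about Sylow $2$-subgroups of almost simple groups that rest on the Classification of the Finite Simple Groups,
on the lists of symmetric cubic graphs of small girth \cite{CN07,Mor91},
and on several computer calculations.
Its authors ask for a conceptual explanation of the result.

The proof given here uses none of these tools.
All graphs that are not arc-transitive are covered by the following statement, which we prove from first principles.

\begin{theorem}\label{thm:digraph}
Let $\vGa$ be a finite connected digraph of out-valency $2$, and let $G\leqslant\Aut(\vGa)$ be transitive on vertices and on arcs.
Then the vertex-stabilisers have order $2^n$ for some $n\ge1$, and either
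\begin{description}
\item[(i)] the two ends of every directed walk of length $n$ form a base for $G$; or
\item[(ii)] $\vGa\cong\vC(r,s)$, where $r\ge3$ and $1\le s<r/2$.
\end{description}
\end{theorem}

\subsection{Consequences and open directions}

The following bound, deduced from Theorem~\ref{thm:main} in \cite[Corollary~1.2]{BSS}, now has an elementary proof.
A sharper bound was obtained in \cite{PSV15}.

\begin{corollary}
A finite connected vertex-transitive cubic graph $\Gamma$ that is not a split Praeger--Xu graph has at most $2|V\Gamma|^2$ automorphisms.
\end{corollary}
\begin{proof}
An automorphism is determined by the images of the points of a base.
This leaves only the graphs in Table~\ref{tab:main}, and these satisfy $3\cdot2^{t-1}\le 2|V\Gamma|$.
\end{proof}

An analogue of Theorem~\ref{thm:main} for $4$-valent vertex- and edge-transitive graphs is proposed in \cite[Section~1.2]{BSS}.
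Theorem~\ref{thm:digraph} settles the half-arc-transitive case.

\begin{corollary}
Let $\Gamma$ be a finite connected $4$-valent graph, and let $G\leqslant\Aut(\Gamma)$ be transitive on vertices and edges but not on arcs.
If $G$ has base size greater than $2$, then $\Gamma\cong\C(r,s)$ with $r\ge3$ and $1\le s<r/2$.
\end{corollary}
\begin{proof}
Either orbit of $G$ on arcs is an orientation of $\Gamma$ of out-valency $2$, and Theorem~\ref{thm:digraph} applies to it.
\end{proof}

We do not treat the arc-transitive $4$-valent case.

\subsection{Structure of the proof}

Suppose that the base size exceeds $2$.
For an arc-transitive cubic graph, \cite[Proposition~3.1]{BSS} starts by finding two $t$-arcs with the same ends and deducing that the girth is small.
In Section~\ref{sec:AT} we show that the same observation forces the graph to be distance-transitive.
The order bound then follows from Tutte's theorem, and the classical list of Biggs and Smith supplies the names of the graphs.
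These two results are the only substantial ones that we quote, and they are needed only in that section.

Theorem~\ref{thm:digraph} is proved in Section~\ref{sec:digraph}.
The key step is to count the vertices that can be reached from a given vertex in exactly $j$ steps.
For $j\le n$, this number either doubles or stays constant at each step.
If it doubles $n$ times, we have a base of size $2$.
If it stops growing earlier, then the subgroup $E$ generated by all the vertex-stabilisers is the product of just two of them.
In particular, $E$ is a $2$-group, which is why simple groups never appear.
A look at the Frattini subgroup and the centre of $E$ shows that $E$ is abelian,
and the Praeger--Xu coordinates can then be written down.
Section~\ref{sec:proof} transfers the result to cubic graphs.

Several ingredients have precedents.
Lemma~\ref{lem:regular} is Tutte's argument \cite{Tut47}, in the directed form used in \cite{PV10}.
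The counting step is a finite counterpart of \cite[Theorem~19]{MPS19}, which says that a connected infinite highly arc-transitive digraph
whose in- and out-valencies equal the same prime has two ends unless its descendant sets are trees.
The group $E$, its Frattini subgroup, its centre and the ends of an $n$-walk all occur in the proof of \cite[Proposition~4.4]{BSS},
which builds on \cite{PV10,PSV15,PS21}.
There, $E$ is known to be a $2$-group because the graph is assumed to be a suitable cover of a Praeger--Xu graph;
here this comes directly from the hypothesis on the base size.
The recognition of $\vC(r,s)$ from an abelian normal subgroup is due to Praeger \cite[Theorem~2.9]{Pra89},
and we include a direct argument for the case we need.
Finally, the digraph in Section~\ref{sec:proof} is a directed variant of the merging construction of \cite{PSV13}.

\section{Preliminaries}

\subsection{Graphs}

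Graphs are finite and simple.
We write $\Gamma_i(\alpha)$ for the {\em sphere} of vertices at distance $i$ from $\alpha$.
A connected vertex-transitive graph is {\em distance-transitive} if the stabiliser of $\alpha$ is transitive on each nonempty $\Gamma_i(\alpha)$.
A {\em $t$-arc} is a walk $(\alpha_0,\ldots,\alpha_t)$ with $\alpha_{i-1}\ne\alpha_{i+1}$ for $0<i<t$.

Digraphs are finite and loopless, but may contain pairs of opposite arcs.
We write $\alpha\to\beta$ when $(\alpha,\beta)$ is an arc.
A {\em $j$-walk} is a sequence $\alpha_0\to\cdots\to\alpha_j$, with repetitions allowed,
and $\Delta_j(\alpha)$ is the set of last vertices of the $j$-walks that start at $\alpha$.
Connectedness and components refer to the underlying graph.

A connected vertex-transitive digraph is {\em strongly connected}: there is a walk from any vertex to any other.
Indeed, if $\alpha\to\beta$, then the set of vertices reachable from $\beta$ is contained in the set reachable from $\alpha$.
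The two sets have the same size, so $\alpha$ is reachable from $\beta$.

\subsection{Groups}

A permutation group is {\em semiregular} if all its point-stabilisers are trivial, and {\em regular} if it is also transitive.
If a subgroup $N$ of a permutation group $E$ is transitive on the orbit $\gamma^E$, then $E=E_\gamma N$.
We write $\Zen(E)$ and $\Phi(E)$ for the centre and the Frattini subgroup of a finite group $E$.
Recall that no proper subgroup $X$ satisfies $E=X\Phi(E)$, and that $E/\Phi(E)$ is abelian when $E$ is a $2$-group.

\subsection{Praeger--Xu graphs and their splits}\label{sec:PX}

Let $r\ge3$ and $1\le s\le r-1$.
The vertices of the digraph $\vC(r,s)$ are the pairs $(i;w)$, where $i\in\ZZ_r$ and $w$ is a binary word of length $s$.
Its arcs are
\[
(i;\epsilon h)\to(i+1;h0)\qquad\text{and}\qquad(i;\epsilon h)\to(i+1;h1),
\]
where $\epsilon\in\{0,1\}$ and $h$ is a word of length $s-1$.
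Its underlying graph is the {\em Praeger--Xu graph} $\C(r,s)$; see \cite{Pra89,PX89}.
The {\em split Praeger--Xu graph} $\sC(r,s)$ has two adjacent vertices $\nu_-$ and $\nu_+$ for each vertex $\nu$ of $\vC(r,s)$,
and a further edge $\{\nu_+,\mu_-\}$ for each arc $\nu\to\mu$; see \cite{PS21}.

The range of $s$ in Theorem~\ref{thm:main} cannot be reduced.
To see this, let the letters of $(i;w)$ occupy the positions $i,\ldots,i+s-1$ of $\ZZ_r$.
Changing the letter at one given position, in all words occupying that position, induces a nontrivial automorphism of $\sC(r,s)$.
When $2s<r$, any two words leave some position unoccupied, so the base size exceeds $2$.

\section{Arc-transitive graphs}\label{sec:AT}

We use two classical theorems.
The second was first obtained with machine assistance, and was later proved by hand by Gardiner \cite{Gar75};
see also \cite[Theorem~7.5.1]{BCN89}.

\begin{theorem}[Tutte \cite{Tut47,Tut59}]\label{thm:tutte}
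The automorphism group of a connected arc-transitive cubic graph is regular on $t$-arcs for some $t$ with $1\le t\le5$.
\end{theorem}

\begin{theorem}[Biggs and Smith \cite{BS71}]\label{thm:BS}
There are twelve connected distance-transitive cubic graphs:
those in Table~\ref{tab:main}, the dodecahedron, the Coxeter graph and the Biggs--Smith graph.
The last three have girths $5,7,9$ and diameters $5,4,7$, respectively.
\end{theorem}

\begin{proposition}\label{prop:AT}
A connected arc-transitive cubic graph $\Gamma$ of base size greater than $2$ is distance-transitive and appears in Table~\ref{tab:main}.
\end{proposition}
\begin{proof}
Let $G=\Aut(\Gamma)$ be regular on $t$-arcs, and take a $t$-arc $(\alpha_0,\ldots,\alpha_t)$.
Some $g\ne1$ fixes $\alpha_0$ and $\alpha_t$, and by regularity $g$ moves this $t$-arc.
So two different $t$-arcs have the same ends, and the girth is at most $2t$.
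Choose $j\le t$ such that $g$ fixes $\alpha_j$ and moves $\alpha_{j-1}$.
As $G$ is transitive on $j$-arcs, every $j$-arc admits an automorphism that fixes its ends and moves its penultimate vertex.

Let $\beta\in\Gamma_i(\alpha)$ with $i\ge t$.
Applying such an automorphism to the last $j$ steps of a geodesic from $\alpha$ to $\beta$,
we obtain a second geodesic from $\alpha$ to $\beta$ with a different penultimate vertex.
Since $\Gamma$ is cubic, it follows that
\begin{equation}\label{eq:two}
\begin{gathered}
\text{for $i\ge t$, each vertex of $\Gamma_i(\alpha)$ has at least two neighbours}\\
\text{in $\Gamma_{i-1}(\alpha)$, and at most one in $\Gamma_{i+1}(\alpha)$.}
\end{gathered}
\end{equation}
For $i\le t$, the group $G_\alpha$ is transitive on $\Gamma_i(\alpha)$, because geodesics of length $i$ are $i$-arcs.
For $i\ge t$, each vertex of $\Gamma_{i+1}(\alpha)$ is the only neighbour in $\Gamma_{i+1}(\alpha)$ of some vertex of $\Gamma_i(\alpha)$,
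so transitivity on $\Gamma_i(\alpha)$ implies transitivity on $\Gamma_{i+1}(\alpha)$.
Hence $\Gamma$ is distance-transitive.

Each of the last three graphs in Theorem~\ref{thm:BS} has odd girth $2m+1$ and diameter greater than $m$.
It therefore has an $(m+1)$-arc that is a geodesic, and another, on a shortest cycle, that is not.
So $t\le m$, and the girth exceeds $2t$. Thus $\Gamma$ is none of these three.
\end{proof}

\begin{remark}
The bound $|V\Gamma|\le90$ does not depend on Theorem~\ref{thm:BS}.
Put $k_i=|\Gamma_i(\alpha)|$.
Counting edges between consecutive spheres, using \eqref{eq:two} and $t\le5$, gives $k_5\le k_4$ and $k_{i+1}\le k_i/2$ for $i\ge5$.
Hence
\[
|V\Gamma|\le1+3+6+12+24+24+12+6+3+1=92.
\]
If equality held, then the girth would be $10$, and two vertices at distance $5$ would be joined by exactly two geodesics.
The number of $10$-cycles would then be $92\cdot24/10$, which is not an integer.
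As $|V\Gamma|$ is even, it is at most $90$.
\end{remark}

\begin{remark}
The last column of Table~\ref{tab:main} follows from the standard data in the other columns.
Every sphere has fewer than $|G_\alpha|=3\cdot2^{t-1}$ vertices, so no two vertices form a base.
Except in row~2 the girth exceeds $2\lceil t/2\rceil$, so the ends and a middle vertex of a $t$-arc do form one.
A smallest base of $\mathbf{K}_{3,3}$ consists of two vertices from each part.
\end{remark}

\section{Digraphs of out-valency $2$}\label{sec:digraph}

Throughout this section, $\vGa$ and $G$ are as in Theorem~\ref{thm:digraph}.

\subsection{Regularity on walks}

There are $2^j|V\vGa|$ walks of length $j$, so there is a largest $n\ge1$ such that $G$ is transitive on $n$-walks.

\begin{lemma}\label{lem:regular}
The group $G$ is regular on $n$-walks.
In particular, $|G_\alpha|=2^n$, and $\Delta_j(\alpha)$ is a $G_\alpha$-orbit for $0\le j\le n$.
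\end{lemma}
\begin{proof}
Let $g\in G$ fix the $n$-walk $\alpha_0\to\cdots\to\alpha_n$.
If $g$ swapped the two out-neighbours of $\alpha_n$, then $G$ would be transitive on $(n+1)$-walks.
So $g$ fixes both $n$-walks of the form $\alpha_1\to\cdots\to\alpha_n\to\beta$.
Repeating the argument, $g$ fixes every vertex reachable from $\alpha_n$, and so $g=1$.
\end{proof}

From now on we assume that Theorem~\ref{thm:digraph}(i) fails.
By Lemma~\ref{lem:regular}, this means that
\begin{equation}\label{eq:small}
|\Delta_n(\alpha)|<2^n .
\end{equation}

\subsection{The subgroup generated by the vertex-stabilisers}

Let
\[
E=\langle G_\alpha\mid\alpha\in V\vGa\rangle .
\]
Then $E\unlhd G$, and $E_\alpha=G_\alpha$ for all $\alpha$.

\begin{lemma}\label{lem:layers}
There is an integer $s$ with $1\le s<n$ for which the following hold.
\begin{enumerate}
\item[(a)] $|\Delta_j(\alpha)|=2^j$ for $0\le j\le s$.
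\item[(b)] The orbits of $E$ are the sets $\Delta_s(\alpha)$.
For some $r\ge1$, they can be numbered $B_i$ $(i\in\ZZ_r)$ so that every arc leaving a vertex of $B_i$ ends in $B_{i+1}$.
\item[(c)] If $\gamma\in\Delta_s(\alpha)$, then $E=G_\gamma G_\alpha$ and $|G_\alpha\cap G_\gamma|=2^{n-s}$. Moreover, $|E|=2^{n+s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $d_j=|\Delta_j(\alpha)|$ is independent of $\alpha$.
If $\beta$ and $\delta$ are the out-neighbours of $\alpha$, then
\begin{equation}\label{eq:union}
\Delta_{j+1}(\alpha)=\Delta_j(\beta)\cup\Delta_j(\delta),
\end{equation}
so $d_j\le d_{j+1}\le2d_j$.
By Lemma~\ref{lem:regular}, $d_0,\ldots,d_n$ are powers of $2$, so each is equal to or twice its predecessor.
By \eqref{eq:small}, we have $d_{s+1}=d_s$ for some $s<n$, and we take the least such $s$.
Then (a) holds, and $s\ge1$ because $d_1=2$.

Since $d_{s+1}=d_s$, equation \eqref{eq:union} gives $\Delta_{s+1}(\alpha)=\Delta_s(\beta)$ whenever $\alpha\to\beta$.
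By induction on $j$,
\begin{equation}\label{eq:stable}
\Delta_{s+j}(\alpha)=\Delta_s(\beta)\qquad\text{for all }\beta\in\Delta_j(\alpha).
\end{equation}
The left-hand side is $G_\alpha$-invariant, and any vertex $\beta$ is reachable from any vertex $\alpha$.
Hence each set $\Delta_s(\beta)$ is invariant under every vertex-stabiliser, and so under $E$.
Since $G_\beta$ is transitive on it, it is an $E$-orbit.
These sets cover $V\vGa$, so they are all the $E$-orbits.
By \eqref{eq:stable} with $j=1$, the out-neighbours of the vertices of an orbit form another such orbit.
Strong connectedness now yields the cyclic numbering in (b).

Finally, if $\gamma\in\Delta_s(\alpha)$, then $G_\alpha$ is transitive on $\gamma^E=\Delta_s(\alpha)$, a set of size $2^s$.
This gives (c).
\end{proof}

\begin{lemma}\label{lem:abelian}
The group $E$ is abelian. In particular, all vertices in $B_i$ have the same stabiliser.
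\end{lemma}
\begin{proof}
Fix $\alpha$ and $\gamma\in\Delta_s(\alpha)$. We first show that
\begin{equation}\label{eq:normal}
\text{if $N\unlhd G$, $N\leqslant E$ and $N$ is not semiregular, then $E=G_\gamma N$.}
\end{equation}
Let $1\ne g\in N$ fix a vertex.
By strong connectedness, some arc leads from a vertex fixed by $g$ to a vertex moved by $g$,
so $g$ swaps the two out-neighbours of some vertex.
As $N\unlhd G$, the two out-neighbours of every vertex lie in a common $N$-orbit.
Therefore the out-neighbours of all the vertices in one $N$-orbit lie in a single $N$-orbit.
By induction, each $\Delta_j(\alpha)$ is contained in an $N$-orbit.
So $N$ is transitive on $\Delta_s(\alpha)=\gamma^E$, and \eqref{eq:normal} follows.

Since $E\ne G_\gamma$, we have $E\ne G_\gamma\Phi(E)$, so $\Phi(E)$ is semiregular by \eqref{eq:normal}.
Thus each vertex-stabiliser embeds in $E/\Phi(E)$, and is abelian because $E$ is a $2$-group.
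It follows that $G_\alpha\cap G_\gamma$ is central in $G_\gamma G_\alpha=E$.
This intersection has order $2^{n-s}>1$, so $\Zen(E)$ is not semiregular.
By \eqref{eq:normal} again, $E=G_\gamma\Zen(E)$, which is abelian.
\end{proof}

\subsection{Praeger--Xu coordinates}

It remains to attach a binary word to each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
We continue to assume that (i) fails.
If $\beta,\delta\in B_i$ and $0\le j\le s$, then $\Delta_j(\beta)$ and $\Delta_j(\delta)$ are orbits of the same group $G_\beta=G_\delta$.
Hence
\begin{equation}\label{eq:disjoint}
\text{$\Delta_j(\beta)$ and $\Delta_j(\delta)$ are equal or disjoint.}
\end{equation}
The sets $\Delta_{s-1}(\beta)$ with $\beta\in B_i$ have size $2^{s-1}$ and cover $B_{i+s-1}$, which has size $2^s$.
So there are exactly two of them.
Label them $0$ and $1$, and let the {\em colour} $c(\beta)$ be the label of $\Delta_{s-1}(\beta)$.
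By \eqref{eq:union} with $j=s-1$, the two out-neighbours of any vertex have different colours.

For $\gamma\in B_i$, choose a walk $\beta_1\to\cdots\to\beta_s=\gamma$ and put
\[
w(\gamma)=c(\beta_1)\cdots c(\beta_s).
\]
This word does not depend on the walk.
Indeed, let $\delta_1\to\cdots\to\delta_s=\gamma$ be another one, and let $1\le j\le s$.
Then $\beta_j,\delta_j\in B_{i-s+j}$, and $\gamma$ lies in both $\Delta_{s-j}(\beta_j)$ and $\Delta_{s-j}(\delta_j)$.
These sets are equal by \eqref{eq:disjoint}.
Taking $j-1$ further steps gives $\Delta_{s-1}(\beta_j)=\Delta_{s-1}(\delta_j)$, that is, $c(\beta_j)=c(\delta_j)$.

Starting from a vertex of $B_{i-s}$, we may prescribe the colours of the next $s$ vertices of a walk at will.
So $w\colon B_i\to\{0,1\}^s$ is surjective, and hence bijective.
If $w(\gamma)=\epsilon h$, then the out-neighbours of $\gamma$ have the words $h0$ and $h1$.
Thus the coordinates $(i;w(\gamma))$ obey the adjacency rule of $\vC(r,s)$.

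Finally, $E$ permutes the two colour classes of each $B_i$, which gives a homomorphism $E\to\ZZ_2^r$.
An element of its kernel preserves all colours, hence all coordinates, and so is trivial.
As $|E|=2^{n+s}$, we obtain
\[
r\ge n+s\ge 2s+1\ge3 .
\]
Therefore $\vGa\cong\vC(r,s)$ with parameters as in (ii).
\end{proof}

\section{Graphs that are not arc-transitive}\label{sec:proof}

We now attach a digraph of out-valency $2$ to a cubic graph, and complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Aut(\Gamma)$. By Proposition~\ref{prop:AT}, we may assume that $G$ is not arc-transitive.
If vertex-stabilisers acted trivially on the neighbours, then they would be trivial by connectedness, contrary to the hypothesis.
So $G_\alpha$ fixes one neighbour $\alpha'$ of $\alpha$ and swaps the other two.
The map $\alpha\mapsto\alpha'$ commutes with $G$.
Comparing orders gives $G_\alpha=G_{\alpha'}$, and hence $\alpha''=\alpha$.

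Define a digraph on $V\Gamma$ by
\[
\alpha\to\beta\iff\beta\text{ is adjacent to }\alpha'\text{ and }\beta\ne\alpha .
\]
It has out-valency $2$, and $G$ is transitive on its vertices and on its arcs.
Moreover,
\begin{equation}\label{eq:reverse}
\alpha\to\beta\iff\beta'\to\alpha' .
\end{equation}
Let $R$ be a component of this digraph. By \eqref{eq:reverse}, so is $R'=\{\alpha'\mid\alpha\in R\}$.
The neighbours of $\alpha'$ in $\Gamma$ are $\alpha$ and the two out-neighbours of $\alpha$.
Thus all neighbours of vertices of $R'$ lie in $R$, and symmetrically all neighbours of vertices of $R$ lie in $R'$.
As $\Gamma$ is connected, $V\Gamma=R\cup R'$.

Let $H$ be the setwise stabiliser of $R$ in $G$.
It is transitive on the vertices and arcs of $R$, and $H_\alpha=G_\alpha$ for $\alpha\in R$.
It is faithful on $R$, because an automorphism fixing $R$ pointwise also fixes $R'$ pointwise.
A base for $H$ on $R$ is a base for $G$, so $H$ has base size greater than $2$.
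Hence the results of Section~\ref{sec:digraph} apply to $R$ and $H$, and we use the notation $n$, $s$ and $B_i$ from there.
In particular, $R\cong\vC(r,s)$ with $r\ge3$ and $1\le s<r/2$.

Suppose that $R'=R$. Take $\alpha\in B_i$, and choose an integer $k\ge1$ with $\alpha'\in B_{i+k}$.
If $\alpha\to\beta$, then $\beta\in B_{i+1}$, and $\beta'\in B_{i+k-1}$ by \eqref{eq:reverse}.
So replacing $\alpha$ with $\beta$ lowers $k$ by $2$, and we may assume that $k\in\{1,2\}$.
By Lemma~\ref{lem:abelian}, the group $H_\alpha=H_{\alpha'}$ fixes $B_{i+k}$ pointwise.
However, $k\le2\le n$, so $H_\alpha$ is transitive on $\Delta_k(\alpha)\subseteq B_{i+k}$, a set of at least two vertices.
This is a contradiction.

Therefore $V\Gamma$ is the disjoint union of $R$ and $R'$.
The edges of $\Gamma$ are the pairs $\{\alpha,\alpha'\}$ with $\alpha\in R$, and the pairs $\{\alpha',\beta\}$ with $\alpha\to\beta$ in $R$.
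Identifying $R$ with $\vC(r,s)$, the map $\alpha\mapsto\alpha_-$, $\alpha'\mapsto\alpha_+$ is an isomorphism from $\Gamma$ to $\sC(r,s)$.
\end{proof}

\end{document}
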